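\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathbf e}
\newcommand{\HH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Translating solitons at bounded distance from two half-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

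\begin{document}

\begin{abstract}
Gama and Mart\'in characterized vertical hyperplanes and tilted grim reaper cylinders among embedded translating hypersurfaces that are $C^1$-asymptotic to two half-hyperplanes outside a cylinder. We consider properly immersed $n$-dimensional translators of any codimension, and assume only that they lie at finite Hausdorff distance from two half-planes and blow down to them as measures. We prove that the characterization holds in this generality if and only if $n\le4$. It holds for every $n$ if some cylinder separates the two wings. For $n\ge5$ the counterexamples are complete graphs, built over the exterior of a four-dimensional catenoid.
\end{abstract}

\maketitle

\section{Introduction}

Fix a unit vector $\ee\in\R^N$, whose direction we call vertical. An immersed submanifold $M^n\subset\R^N$, $n\ge2$, is a \emph{translating soliton}, or \emph{translator}, if its mean curvature vector satisfies $\HH=\ee^\perp$. Equivalently, $M+t\ee$ is a mean curvature flow. Translators arise as models of Type II singularities of the flow.

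The simplest examples are the vertical $n$-planes and the tilted grim reaper cylinders. To describe the latter, take a vertical $n$-plane $P$, a unit vector $u\in P$ with $\langle u,\ee\rangle=\cos\theta>0$, and a unit vector $\ee_1\perp P$. Up to translation, the grim reaper cylinder of angle $\theta$ is
\[
\Bigl\{p+x_1\ee_1:\ p\in P,\ |x_1|<\tfrac{\pi}{2\cos\theta},\ \cos(x_1\cos\theta)=e^{-\langle p,u\rangle\cos\theta}\Bigr\}.
\]

Mart\'in, P\'erez-Garc\'ia, Savas-Halilaj and Smoczyk \cite{MPSS} characterized planes and untilted grim reaper cylinders in $\R^3$ by their asymptotic behaviour, under a local genus bound. Gama and Mart\'in \cite{GM} proved that a connected, properly embedded translator in $\R^{n+1}$ which is $C^1$-asymptotic to two half-hyperplanes outside a cylinder is a hyperplane or a tilted grim reaper cylinder. For vertical cylinders they needed $n<7$, and Gama \cite{Gama} removed this restriction. In all these theorems the part of $M$ outside the cylinder is assumed to consist of two graphs which converge uniformly to the half-hyperplanes, together with their gradients.

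Later work has used slab and entropy conditions instead of such asymptotics. For surfaces in $\R^3$, see Chini \cite{Chini}, Gama, Mart\'in and M{\o}ller \cite{GMM1,GMM2}, Impera, M{\o}ller and Rimoldi \cite{IMR}, and the recent preprint \cite{Ent}. In arbitrary dimension and codimension, M{\o}ller, Savas-Halilaj and Smoczyk \cite{MSS} split off a grim reaper in slabs of width $\pi$, assuming a condition on the Gauss map and that a certain function has a local minimum. Kunikawa \cite{Kun} bounded the dimension of the space of bounded ancient caloric functions by the entropy.

We ask how much of the asymptotic hypothesis in \cite{GM} is needed. Let $A\subset\R^N$ be a linear subspace of dimension $n-1$. Let $\cH_1,\cH_2$ be closed $n$-dimensional half-planes with boundary $A$. They are allowed to coincide.

\begin{Definition}\label{def}
We say that $M$ is \emph{coarsely asymptotic} to $\cH_1,\cH_2$ if
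\begin{enumerate}
\item[(i)] the Hausdorff distance between $M$ and $\cH_1\cup\cH_2$ is finite, and
\item[(ii)] for some sequence $r_j\to\infty$, the area measures of $r_j^{-1}M$ converge weakly on $\R^N\setminus A$ to the sum of the area measures of $\cH_1$ and $\cH_2$.
\end{enumerate}
We say that $M$ has \emph{separated wings} if, for some $r$, the set $M\cap\{\dist(\cdot,A)>r\}$ has at least two components on which $\dist(\cdot,A)$ is unbounded.
\end{Definition}

Conditions (i) and (ii) require no graphical structure, no gradient bound and no decay. For instance, they allow two sheets to be joined by necks arbitrarily far from $A$.

\begin{Theorem}\label{main}
Let $M^n\subset\R^N$ be a connected, properly immersed translator which is coarsely asymptotic to two half-planes $\cH_1,\cH_2$. Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\cH_1\ne\cH_2$;
\item[(b)] $M$ has separated wings;
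\item[(c)] $n\le4$.
\end{enumerate}
Then $M$ is a vertical $n$-plane or a tilted grim reaper cylinder.
\end{Theorem}

The hypersurfaces of \cite{MPSS,GM,Gama} satisfy (i), (ii) and (b), once their half-hyperplanes are translated to have the same boundary. So Theorem \ref{main} contains those results. The restriction in (c) is optimal.

\begin{Theorem}\label{example}
For every $n\ge5$ and every $\theta<\pi/2$ close enough to $\pi/2$, there is a complete, connected, properly embedded translating graph in $\R^{n+1}$ which is coarsely asymptotic to the same half-planes as the grim reaper cylinder of angle $\theta$, but is not a grim reaper cylinder.
\end{Theorem}

We do not determine all the angles for which such examples exist. Condition (ii) cannot be omitted from Theorem \ref{main}, since Nguyen's tridents \cite{Ng} lie at finite Hausdorff distance from a plane.

Here is the reason for the critical dimension. In the main case, $M$ has two sheets which fold into each other near $A$. A vertical tube of necks narrows the gap between the sheets by an amount of order $\rho^{3-n}$ at distance $\rho$ from the tube. A narrower fold moves faster, and its total displacement is of order $\int^\infty\rho^{3-n}d\rho$. This is compatible with (i) only when $n\ge5$. Most of the work for $n\le4$ goes into showing that a neck far from the fold has the same effect as a whole tube.

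The paper is organized as follows. Section \ref{back} collects background material. In Section \ref{spread} we show that multiplicity spreads backwards in time at linear speed. This bounds the entropy, reduces the codimension to one and settles case (a). Section \ref{proofs} treats cases (b) and (c) and constructs the examples.

\section{Background}\label{back}

\subsection{Translating solitons}
All translators are smooth, connected, without boundary and properly immersed. Components of subsets of $M$ are taken in the domain of the immersion, and the area measure $\mu$ counts multiplicity. We write $\nabla,\Delta$ for the operators of $M$, $D$ for the Euclidean derivative, and $z=\langle x,\ee\rangle$. Unless otherwise indicated, $c$ and $C$ are positive constants depending only on $M$.

The drift Laplacian is $\cL f=\Delta f+\langle\nabla z,\nabla f\rangle$. For an ambient function,
\begin{equation}\label{L}
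\cL f=\tr_MD^2f+\partial_zf .
\end{equation}
The first variation formula reads $\int\dv_MY\,d\mu=-\int\langle\HH,Y\rangle\,d\mu$. Since $|\HH|\le1$, we have the \emph{lower density bound}: for $x\in M$ and $r\le1$, the component of $M\cap B_r(x)$ through $x$ has area at least $cr^n$.

\subsection{The monotonicity formula}
Suppose that $M$ has polynomial area growth. For $X\in\R^N$ and $\tau>0$ put
\[
I_X(f,\tau)=\int_Mf\,(4\pi\tau)^{-n/2}e^{-|x-X-\tau\ee|^2/4\tau}\,d\mu .
\]
Let $f\ge0$ be bounded and Lipschitz, with $\cL f\ge0$. Huisken's weighted monotonicity formula (\cite{Hui}, \cite[Theorem 4.13]{Eck}) shows that $I_X(f,\tau)$ is nondecreasing in $\tau$. For smooth $f$ it gives
\begin{equation}\label{mon}
I_X(f,\tau)\ge I_X(f,0^+)+\int_0^\tau I_X(\cL f,\tau')\,d\tau' .
\end{equation}
Moreover $I_X(f,0^+)\ge f(X)$ if $X\in M$. The entropy of $M$ is $\lambda=\sup_{X,\tau}I_X(1,\tau)$. If it is finite, then $\mu(B_r(x))\le Cr^n$ for all balls, the limit $I_\infty(f)=\lim_{\tau\to\infty}I_X(f,\tau)$ does not depend on $X$, and $I_\infty(1)=\lambda$.

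\subsection{Compactness theorems}
By Allard's theorems \cite{All}, submanifolds with locally bounded area and bounded mean curvature subconverge to an integral varifold. The supports converge locally as sets. For translators, the convergence is smooth wherever the limit is smooth with multiplicity one.

Mean curvature flows with locally bounded area subconverge to an integral Brakke flow \cite{Bra,Ilm}. An integral Brakke flow supported in an $n$-plane $P$ is, for almost every $t$, an integer multiple of $P$, and the multiplicity is nonincreasing. This follows from Brakke's perpendicularity theorem and the constancy theorem. Finally, suppose that
\begin{equation}\label{sub}
\partial_t\psi\le\tr_SD^2\psi\quad\text{for every $n$-plane }S .
\end{equation}
Then $\int\psi_+\,d\mu_t$ is nonincreasing along any smooth proper flow on which $\psi_+$ has bounded support.

\section{The spreading lemma}\label{spread}

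In this section $M$ is coarsely asymptotic to $\cH_1,\cH_2$, and $d$ is a bound for the Hausdorff distance in (i). We first locate the half-planes. The last step of the proof is a version of the bi-halfspace theorem of Chini and M{\o}ller \cite{CM}.

\begin{Lemma}\label{position}
There is a vertical $n$-plane $P$ such that either $\cH_1\cup\cH_2=P$, or $\cH_1=\cH_2=\{p\in P:\langle p,u\rangle\ge0\}$ for a unit vector $u\in P$ with $\langle u,\ee\rangle>0$.
\end{Lemma}

\begin{proof}
Let $Z=\cH_1\cup\cH_2$, and let $w_i$ be the inward unit conormal of $\cH_i$. Suppose that $f|_Z$ has a strict local maximum at $p$. By (i), $f(x/r)$ has a local maximum on $M$ at a point $x_r$ with $x_r/r\to p$ as $r\to\infty$. Then \eqref{L} gives $\partial_zf(p)\le0$.

Take $f=\langle v,x\rangle-|x-p|^2$ with $p\in\cH_i\setminus A$ and $v\perp\cH_i$. It follows that $\ee$ is parallel to $\cH_i$. If $\ee\notin A$, both half-planes lie in $P=A\oplus\R\ee$, so they are opposite or equal. If they are equal, the choice $p=0$, $v=-w_1$ gives $\langle w_1,\ee\rangle>0$.

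It remains to exclude the case $\ee\in A$, $w_1\ne-w_2$. Write $x=x'+x''+z\ee$ with $x'\perp A$ and $x''\in A\cap\ee^\perp$, and put
\[
f_r=-\frac{\langle w_1+w_2,x'\rangle}{r}+\frac{(n+1)|x'|^2-|x''|^2}{r^2}-\frac{z^2}{r^4}.
\]
The function $f_1|_Z$ has a strict local maximum at $0$. The set $Z$ is invariant under the scaling $(x',x'',z)\mapsto(x'/r,x''/r,z/r^2)$. Hence $f_r|_M$ has a local maximum at a point where $z=o(r^2)$. But there $r^2\cL f_r\ge2(n+1)-2n-o(1)>0$, a contradiction.
\end{proof}

Let $\Pi$ be the orthogonal projection onto $P$. Put $m_0=1$ in the first case of Lemma \ref{position} and $m_0=2$ in the second.

\begin{Lemma}[Spreading lemma]\label{entropy}
The entropy of $M$ is at most $m_0$.
\end{Lemma}

\begin{proof}
For $p\in P$ let $\Theta_r(p)=c_nr^{-n}\int(1-|x-p|^2/r^2)_+\,d\mu$, where $c_n$ is chosen so that $P$ itself would give $1$. Fix $\eta\in(0,\frac12)$. We claim that, for all large $r$ and all $p,p'\in P$ with $|p'-p-r^2\ee|\le r$,
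\begin{equation}\label{step}
\Theta_r(p')\le m_0+\tfrac12\quad\Longrightarrow\quad\Theta_r(p)\le m_0+\eta .
\end{equation}
Suppose that $r_i\to\infty$, $p_i$, $p_i'$ violate this. Consider the flows $r_i^{-1}(M-p_i'+r_i^2t\ee)$, $0\le t\le2$. They lie within $d/r_i$ of $P$, and their initial areas in $B_{3/4}$ are bounded.

Let $\Phi$ be the heat kernel of $P$, and let $K\subset P\times(0,2]$ be compact. For small $t_0>0$ there is $c_0$ with
\[
\sup_{|p|\ge1/2}\Phi(p,t_0)<c_0<\min_{(p,t)\in K}\Phi(p,t+t_0).
\]
The function $\psi=\Phi(\Pi x,t+t_0)-c_0+C_0|x-\Pi x|^2$ satisfies \eqref{sub} for large $C_0$, because
\[
\tr_SD^2(\Phi\circ\Pi)\ge\Delta_P\Phi-\|D^2\Phi\|\,\tr_S(\mathrm{Id}-\Pi).
\]
So the areas of the flows are bounded near $K$. A subsequence therefore converges on $(0,2]$ to an integral Brakke flow supported in $P$. Using \eqref{sub} with $\psi=1-|x|^2-2nt$, we see that its multiplicity is less than $m_0+1$ for small $t$. Hence the limit is at most $m_0$ times $P$ at all positive times. At $t=1$ this contradicts $\Theta_{r_i}(p_i)>m_0+\eta$, and \eqref{step} follows.

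Now fix a large $r$ and suppose that $\Theta_r(p)>m_0+\eta$. Iterating \eqref{step}, we get $\Theta_r>m_0+\frac12$ on $P\cap B_{jr}(p+jr^2\ee)$ for all $j\ge1$. These balls cover all but a bounded part of an open cone around $\ee$. Take a closed ball $B$ in this cone, disjoint from $A$, and integrate $\Theta_r$ over $r_jB$. The limit measure in (ii) then gives $B$ mass at least $(m_0+\frac12)|B|$, which is false.

So $\Theta_r\le m_0+\eta$ on $P$. In particular $M$ has polynomial area growth. Averaging this bound against wide Gaussians gives
\[
\limsup_{\tau\to\infty}I_X(1,\tau)\le(m_0+\eta)(1-d^2/r^2)^{-1-n/2}.
\]
Use monotonicity, and let $r\to\infty$ and $\eta\to0$.
\end{proof}

The dimension count in the next proof is Kunikawa's \cite{Kun}. We repeat it because we need the case of equality.

\begin{Lemma}\label{slab}
If $m_0=1$, then $M$ is a translate of $P$. If $m_0=2$, then $\lambda=2$ and, after a translation, $M\subset P\oplus\R\ee_1$ for a unit vector $\ee_1\perp P$. In this case there is $a>0$ such that $x_1=\langle x,\ee_1\rangle$ satisfies
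\begin{equation}\label{moments}
I_\infty(x_1)=0,\qquad I_\infty(x_1^2)=2a^2 .
\end{equation}
Moreover, the potential $\cG(X)=\int_0^\infty I_X(|\nabla x_1|^2,\tau)\,d\tau$ satisfies
\begin{equation}\label{deficit}
\cG\le a^2\ \text{ everywhere},\qquad a-|x_1|\ge\cG/2a\ \text{ on }M .
\end{equation}
\end{Lemma}

\begin{proof}
The constants and the coordinates normal to $P$ span a space $\mathcal V$ of bounded solutions of $\cL f=0$ on $M$. By \eqref{mon}, $f^2\le I_\infty(f^2)$ for $f\in\mathcal V$. So $I_\infty(fg)$ is an inner product on $\mathcal V$, and an orthonormal basis satisfies $\sum f_i^2\le1$. Applying $I_\infty$ gives $\dim\mathcal V\le\lambda\le m_0$.

If $\dim\mathcal V=1$, then $M$ is a translate of $P$. By (i) this cannot happen when $m_0=2$. In that case $\dim\mathcal V=\lambda=2$, so $M$ has codimension one, and a translation gives \eqref{moments}. Now apply \eqref{mon} to $x_1^2$ and to $(a\pm x_1)^2$. We obtain $2\cG\le2a^2$ everywhere and $(a+|x_1|)^2+2\cG\le4a^2$ on $M$. This gives \eqref{deficit}.
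\end{proof}

This proves Theorem \ref{main} in case (a). \emph{From now until the end of \S\ref{low} we assume $m_0=2$.} We write
\[
\cH=\cH_1,\qquad s=\langle x,u\rangle,\qquad k=\langle u,\ee\rangle,\qquad\sigma=\sqrt{1-k^2}.
\]
Thus $M\subset\{|x_1|\le a,\ s\ge-d\}\subset\R^{n+1}$. Let $\nu$ be a local unit normal, so that $|\Pi\nu|=|\nabla x_1|$. The map $\Pi|_M$ is proper and not onto, so its degree modulo $2$ is zero. Hence the number $m(p)$ of points of $M$ over $p\in P$ is even for almost every $p$. Functions on $P$ are extended to $\R^{n+1}$ by composing with $\Pi$. The \emph{tilt measure} on $P$ is $\cT=\Pi_\#(|\nabla x_1|^2\mu)$.

\begin{Lemma}\label{limits}
Let $p_j\in\cH$ satisfy $\cT(B_R(p_j))\to0$ for every $R$. Then $M-p_j$ subconverges to the sum of the planes $\{x_1=h\}$ and $\{x_1=-h\}$ for some $h\in[0,a]$, smoothly if $h>0$. Moreover, there is $\rho_0$ such that
\begin{equation}\label{fold}
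\cT(B_{\rho_0}(o))\ge c\ \text{ for all }o\in A,\qquad\text{and}\qquad\cG\ge ce^{-ks}\ \text{ on }M .
\end{equation}
\end{Lemma}

\begin{proof}
A varifold limit has all its tangent planes parallel to $P$. It is therefore stationary, and is a finite sum of planes $\{x_1=h_i\}$. It is nonzero by (i). The inequalities $I_X(a\pm x_1,\tau)\le2a$ pass to the limit and give $\sum_i(a\pm h_i)\le2a$. So there are at most two planes, and if there are two then $h_1=-h_2$. A single plane is excluded by Allard's theorem, since $m$ is even.

Since $s\ge-d$ on $M$, no such sequence can lie in $A$. This gives the first inequality in \eqref{fold}. Summing it along $A$, we find for $X\in M$ and $\tau\ge1$ that
\[
I_X(|\nabla x_1|^2,\tau)\ge c\,\tau^{-1/2}e^{-(\bar s+k\tau)^2/4\tau}=c\,\tau^{-1/2}e^{-k\bar s}e^{-(\bar s-k\tau)^2/4\tau},
\]
where $\bar s=s(X)+C\ge1$. Integrate over $0\le\tau-\bar s/k\le(\bar s/k)^{1/2}$.
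\end{proof}

\section{The proof of the main theorems}\label{proofs}

\subsection{The case of separated wings}
Case (b) of Theorem \ref{main} is contained in the following statement.

\begin{Proposition}\label{wings}
Suppose that $M\cap\{s>S_0\}$ is the disjoint union of two open sets $W_1,W_2$, on each of which $s$ is unbounded. Then $M$ is a tilted grim reaper cylinder.
\end{Proposition}

\begin{proof}
\emph{Step 1: the wings are graphs.} The function $\vartheta=e^{-k(s-S_0)}$ satisfies $\cL\vartheta\le0$, and $I_X(\vartheta,\tau)\to0$ as $\tau\to\infty$. Hence
\[
(1-2\vartheta)_+\mathbf 1_{W_i}\qquad\text{and}\qquad(a\pm x_1-3a\vartheta)_+\mathbf 1_{W_i}
\]
are bounded subsolutions on $M$, and each is bounded above by its own $I_\infty$. The first has supremum $1$, so $I_\infty(\mathbf 1_{W_i})\ge1$. As $\lambda=2$, equality holds. The second then gives $|x_1-h_i|\le3a\vartheta$ on $W_i$, where $h_i=I_\infty(x_1\mathbf 1_{W_i})$. By \eqref{moments}, $\{h_1,h_2\}=\{a,-a\}$.

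By Lemma \ref{limits}, for large $S_1$ the set $M\cap\{s>S_1-1\}$ consists of two graphs $x_1=\pm v_\pm(p)$. The functions $v_\pm$ are positive, have bounded derivatives of every order, and tend uniformly to $a$ as $s\to\infty$. By \eqref{deficit} and \eqref{fold},
\begin{equation}\label{gap}
|x_1|\le a-ce^{-ks}\quad\text{on }M .
\end{equation}

\emph{Step 2: sliding.} Fix $\xi\in A$. For $t>0$ put
\[
M_t=M+\xi+tu,\qquad v^t_\pm=v_\pm(\cdot-\xi-tu),\qquad\delta(t)=\dist\bigl(M\cap\{s\le S_1+t\},M_t\bigr).
\]
The function $\delta$ is continuous. For large $t$, \eqref{gap} and Step 1 give $\delta(t)>0$, and $v_\pm>v_\pm^t$ on $\{s=S_1+t\}$. Let $t_*\ge0$ be least such that $\delta>0$ on $(t_*,\infty)$.

For $t>t_*$ we still have $v_\pm>v^t_\pm$ on $\{S_1+t-1<s\le S_1+t\}$, by continuity. The difference $v_\pm-v_\pm^t$ solves a uniformly elliptic linear equation without zeroth order term, and tends uniformly to $0$ as $s\to\infty$. A negative infimum would be attained by a limit of translates along $A$, contrary to the strong maximum principle. So $v_\pm>v_\pm^t$ on $\{s>S_1+t-1\}$, and $M\cap M_t=\varnothing$.

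Suppose that $t_*>0$. Then $v_\pm\ge v^{t_*}_\pm$, and the difference has a positive infimum on $\{s=S_1+t_*\}$. Otherwise, by the strong maximum principle, a limit of translates of $v_\pm$ along $A$ would be periodic with period $\xi+t_*u$. It would then equal $a$, contrary to \eqref{gap}. Hence there is $c_0>0$ such that, for all $t>t_*$ close to $t_*$, the set $M\cap\{s=S_1+t\}$ has distance at least $c_0$ from $M_t$.

We show that $\delta(t)\ge c_0$ for these $t$, by a two-point computation like the one behind the avoidance principle. Let $x^A$ be the projection of $x$ onto $A$, and put $\Upsilon=-s+\kappa\sqrt{1+|x^A|^2}$. For small $\kappa>0$ we have $\cL\Upsilon<0$. Since $\delta(t)>0$, for each $\eps>0$ the function
\[
\log|x-x'|+\eps\Upsilon(x),\qquad x\in M\cap\{s\le S_1+t\},\quad x'\in M_t,
\]
attains its minimum. Suppose that $s(x)<S_1+t$ there. Put $\ell=|x-x'|$ and $w=(x-x')/\ell$. Then $w$ is normal to $M_t$, and its component tangent to $M$ is $-\eps\ell\nabla\Upsilon$. Thus $\langle w,\HH(x)-\HH(x')\rangle=\eps\ell\langle\nabla\Upsilon,\nabla z\rangle$. Choose orthonormal bases $E_i$, $E_i'$ of the two tangent spaces with $E_i=E_i'$ for $i<n$ and $E_n=\cos\alpha\,E_n'+\sin\alpha\,w$, where $\cos\alpha\ge0$. The second derivatives in the directions $(E_i,E_i')$ add up to
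\[
\frac{(1-\cos\alpha)^2-\sin^2\alpha}{\ell^2}+\eps\cL\Upsilon<0 ,
\]
which is impossible. So the minimum occurs where $s(x)=S_1+t$, and letting $\eps\to0$ gives $\delta(t)\ge c_0$. This contradicts $\delta(t_*)=0$. Hence $t_*=0$.

\emph{Step 3: conclusion.} We have shown that $M\cap(M+\xi+tu)=\varnothing$ for all $\xi\in A$ and $t>0$. If some $\xi\in A$ were transverse to $M$ at $x$, the line $x+tu+\R\xi$ would meet $M$ for small $t>0$. So $A$ is everywhere tangent to $M$. Then $M$ is the product of $A$ and a curve in a half-strip which translates with velocity $ku$. That curve is a grim reaper.
\end{proof}

\subsection{The case $n\le4$}\label{low}
After multiplying $M$ by $\R^{4-n}$, we may assume $n=4$. We will show that $s$ is bounded on $M\cap\{x_1=0\}$, and then apply Proposition \ref{wings}.

Use orthonormal coordinates $(y,z)\in\R^3\times\R$ on $P$, with $s=kz-\sigma y_3$. Besides $\cT$, we need the \emph{dissipation} and the signed \emph{excess},
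\[
\cD=\Pi_\#(|\HH|^2\mu)\le\cT,\qquad\cE=\Pi_\#\mu-2\,dp .
\]
By the area formula,
\begin{equation}\label{E}
\cE=(m-2)\,dp+\cE',\qquad\tfrac12\cT\le\cE'=\Pi_\#\bigl((1-|\langle\nu,\ee_1\rangle|)\mu\bigr)\le\cT .
\end{equation}

We record three consequences of the first variation formula. Let $\phi\ge0$ be a function on $P$ with compact support or sufficient decay. The vector field $\phi\ee$ gives $\int\phi\,d\cD+\int\partial_z\phi\,d\cE=\int\langle\HH,D\phi\rangle\,d\mu$, and hence
\begin{equation}\label{energy}
\frac12\int\phi\,d\cD+\int\partial_z\phi\,d\cE\le\frac12\int\frac{|D\phi|^2}{\phi}\,d\cT .
\end{equation}
For $h=h(x_1)$ of class $C^{1,1}$, integrating $\phi\,\cL h$ by parts gives
\begin{equation}\label{hid}
\int\phi\,h''|\nabla x_1|^2d\mu=\int h\bigl(\tr_MD^2\phi+2\langle\HH,D\phi\rangle-|\HH|^2\phi-\partial_z\phi\bigr)d\mu .
\end{equation}
Fix a smooth $\chi\ge0$ on $P$, supported in $B_1$, positive on $\overline B_{1/2}$, with integral $1$. For smooth $g$ put $F_g(p)=\int g(x_1)\chi(\Pi x-p)\,d\mu$. For a unit vector $v\in P$, the field $g\chi v$ gives $|D_vF_g(p)|\le C_g\int_{\Pi^{-1}B_1(p)}|\langle\nu,v\rangle|\,d\mu$. Thus
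\begin{equation}\label{transport}
|DF_g(p)|^2\le C_g\cT(B_1(p)),\qquad|\partial_zF_g(p)|^2\le C_g\cD(B_1(p)).
\end{equation}

By \eqref{mon} and \eqref{fold}, $I_o(x_1^2,\tau)\ge c$ for $o\in A$ and $\tau\ge1$. Gaussian tails are uniformly small, so we can fix $K$ such that
\begin{equation}\label{variance}
\int_{B_{K\sqrt S}(p)}x_1^2\,d\mu\ge cS^2\qquad\text{whenever }p\in P,\ S=s(p)\ge1 .
\end{equation}
When $S=s(p)$ is large, define the \emph{box at height $S$} centred at $p$ by
\[
Q=Q(p)=\bigl\{\max_i|y_i-y_i(p)|<2K\sqrt S,\ |z-z(p)|<S/8\bigr\}.
\]
Write $\frac12Q$ and $2Q$ for its concentric dilates. On $2Q$ we have $S/2<s<2S$. The region where $s$ is large can be covered by boxes $\frac12Q$ so that the corresponding boxes $2Q$ have bounded overlap.

The kernel of the potential $\cG$ satisfies, for each $K'$,
\begin{equation}\label{kernel}
\int_0^\infty\tau^{-2}e^{-|x-\tau\ee|^2/4\tau}d\tau\ge c_{K'}z^{-3/2}\qquad\text{if }z\ge1,\ |x-z\ee|\le K'\sqrt z .
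\end{equation}
So the bound $\cG\le a^2$ and the convergence of the integral $\cG(0)$ give, as $S\to\infty$,
\begin{equation}\label{crude}
\cT(Q)\le CS^{3/2},\qquad\cT\bigl(\{S\le s\le K'S,\ |y|\le K'\sqrt S\}\bigr)=o(S^{3/2}).
\end{equation}

To use \eqref{energy} we need a lower bound for $\cE$. The difficulty is that $\cE$ is negative on the holes $\{m=0\}$. The next four lemmas show that it is nevertheless positive on average. The first is a stopping time argument of the kind used in Lipschitz approximation \cite{Bra}.

\begin{Lemma}\label{holes}
There is $\rho_1$ such that $\int_{B_1(p)}|m-2|+|\cE|(B_1(p))\le C\cT(B_{\rho_1}(p))$ for all $p\in\cH$.
\end{Lemma}

\begin{proof}
By \eqref{E} it suffices to bound the first term. Let $\varrho(q,r)=\Pi_\#\mu(B_r(q))/|B_r|$. There is a small $\eta>0$ with the following property. If $r\le1$, $\varrho(q,r)\le3$ and $\cT(B_r(q))\le\eta r^4$, then $\varrho(q,r/2)$ and $\varrho(q,r/4)$ are within $\frac14$ of the same integer.

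To see this, take a sequence with $\eta\to0$ and rescale to $r=1$. By the lower density bound, the part of $M$ over $B_{3/4}$ is covered by boundedly many unit balls. After passing to a subsequence, group these into clusters of bounded diameter whose mutual distances diverge. Translated in the $x_1$-direction, each cluster converges to a stationary integral varifold with tangent planes parallel to $P$. So $\Pi_\#\mu$ converges on $B_{3/4}$ to an integer multiple of $dp$, which proves the property.

We may assume $\cT(B_{\rho_1}(p))<1/\rho_1$, since otherwise the area bound suffices. If $\rho_1$ is large, Lemma \ref{limits} shows that $\varrho(q,1)$ and $\varrho(q,\frac12)$ are within $\frac14$ of $2$ for all $q\in B_1(p)$. Let $r(q)<1$ be the largest dyadic radius with $\cT(B_r(q))>\eta r^4$, or $0$ if there is none. By induction, $|\varrho(q,r)-2|\le\frac14$ for all dyadic $r\in[r(q),1]$. If $r(q)=0$ and $q$ is a Lebesgue point of $m$, then $m(q)=2$ by \eqref{E}. If $r=r(q)>0$, then
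\[
\int_{B_r(q)}|m-2|\le5|B_r|\le C\cT(B_r(q)).
\]
The Besicovitch covering theorem finishes the proof.
\end{proof}

Next we show that little tilt comes from places where the two sheets are close together. Let $\cT_\eps=\Pi_\#(\mathbf 1_{\{|x_1|<\eps\}}|\nabla x_1|^2\mu)$.

\begin{Lemma}\label{thin}
There is $b_0>0$ such that, for every box $Q$ at large height $S$ and every $\eps<b_0/2$,
\begin{align}
\mu\bigl(\{|x_1|<b_0\}\cap\Pi^{-1}Q\bigr)&\le CS\bigl(\cT(2Q)+S\cD(2Q)\bigr),\label{thin1}\\
\cT_\eps(\tfrac12Q)&\le C\eps\bigl(\cT(2Q)+S\cD(2Q)\bigr).\label{thin2}
\end{align}
\end{Lemma}

\begin{proof}
Let $F=F_g$ with $g=x_1^2$. Summing \eqref{variance} over disjoint balls along the vertical axis of $Q$ shows that the mean of $F$ on $Q$ is at least some $c_1>0$. As $F$ is bounded, $F\ge c_1/2$ on a definite fraction of $Q$. The Poincar\'e inequality in $Q$ gives
\[
|Q\cap\{F\le c_1/4\}|\le C\int_Q\bigl(S|D_yF|^2+S^2|\partial_zF|^2\bigr).
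\]
By \eqref{transport}, this is bounded by the right side of \eqref{thin1}.

Choose $b_0$ with $3b_0^2\le c_1/4$. Suppose that $M$ has a point with $|x_1|<b_0$ over $B_1(q)$. By Lemma \ref{limits}, for a fixed small $\eta$, either $F(q)\le3b_0^2$ or $\cT(B_{1/\eta}(q))\ge\eta$. The points $q\in Q$ of the second kind have measure at most $C\cT(2Q)$. Since the area of $M$ over unit balls is bounded, \eqref{thin1} follows by Fubini's theorem.

For \eqref{thin2}, let $h\ge0$ be the even $C^{1,1}$ function supported in $[-b_0,b_0]$ with $h''=-1/\eps$ for $|x_1|<\eps$ and $h''=1/(b_0-\eps)$ for $\eps<|x_1|<b_0$. Note that $h\le b_0$. Let $\phi$ be a cutoff supported in $Q$ and equal to $1$ on $\frac12Q$, with $|\partial_z\phi|+|D\phi|^2+|D^2\phi|\le C/S$. Then \eqref{hid} gives
\[
\eps^{-1}\cT_\eps(\tfrac12Q)\le C\cT(Q)+CS^{-1}\mu\bigl(\{|x_1|<b_0\}\cap\Pi^{-1}Q\bigr).\qedhere
\]
\end{proof}

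The remaining holes are so sparse that a bounded vector field can dilate all of them at once. The construction uses the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}.

\begin{Lemma}\label{field}
Given $\eta,\eps\in(0,1)$, there are $L\ge1$ and a smooth map $Y:P\to\R^3$ with $|Y|+|DY|\le CL$ and
\[
|D_yY-\operatorname{diag}(b_1,b_2,b_3)|\le C\eps .
\]
Here the $b_i:P\to[0,1]$ are Borel functions which equal $1$ on
\[
\cA=\{p:\ \cT(B_{1/\eta}(p))\ge\eta,\ \cD(B_L(p))<1/L\}.
\]
\end{Lemma}

\begin{proof}
Put $\eps'=\eps\eta^2/12$. We claim that, if $L$ is large and $\cD(B_L(p))<1/L$, then for some $r\in[3+1/\eta,L]$,
\begin{equation}\label{sparse}
\cT\bigl(\{|y-y(p)|\le2r,\ |z-z(p)|\le2+1/\eta\}\bigr)<\eps'r .
\end{equation}
Otherwise take a limit of $M-p$ along counterexamples with $L\to\infty$. The vector $\ee$ is tangent to the limit, which is therefore invariant under vertical translations. Its tilt measure has the form $\cT'\times dz$. The bound $\cG\le a^2$ gives $\int_1^\infty\tau^{-3/2}\cT'(B_{\sqrt\tau})\,d\tau<\infty$. Hence $\liminf_{r\to\infty}\cT'(B_r)/r=0$, a contradiction.

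For $j\in\mathbb Z$, let $\cA_j\subset\R^3$ be the projection of $\cA\cap\{|z-j|\le1\}$, and let $U$ be its open $1$-neighbourhood. Take $y_0\in\cA_j$ and the corresponding $r$ from \eqref{sparse}. A $(2/\eta)$-separated subset of $\cA_j\cap B_{r+1}(y_0)$ has at most $\eps'r/\eta$ points. So $U\cap B_r(y_0)$ is covered by that many balls of radius $3/\eta$. Halving $r$, we find that every $y\in\overline U$ has a radius $r(y)\in[2,L]$ such that the projection of $U\cap B_{r(y)}(y)$ to each coordinate axis has measure at most $\eps r(y)$.

For $i=1,2,3$ define
\[
Y_{j,i}(y)=\sup_\gamma\int\bigl(\mathbf 1_U(\gamma)(\gamma_i')_+-(\gamma_i')_--\eps|\gamma'|\bigr),
\]
where $\gamma$ ranges over polygonal paths ending at $y$, including the constant path. We claim that $0\le Y_{j,i}\le\eps L$. Follow $\gamma$ until it meets $\overline U$ at a point $y'$, then until it leaves $B_{r(y')}(y')$, and repeat. Outside these balls the integrand is nonpositive. Inside such a ball, its first two terms add up to at most $\mathbf 1_J(\gamma_i)\gamma_i'$, where $J$ is the projection of $U\cap B_{r(y')}(y')$ to the $i$th axis. They therefore contribute at most $\eps r(y')$. The length term cancels this for every piece except possibly the last, and the claim follows.

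Appending a segment to $\gamma$ gives $Y_{j,i}(y+v)-Y_{j,i}(y)\ge-(v_i)_--\eps|v|$. If the segment lies in $U$, the lower bound improves to $v_i-\eps|v|$. So $Y_{j,i}$ is Lipschitz. Almost everywhere, $|\partial_lY_{j,i}|\le\eps$ for $l\ne i$ and $-\eps\le\partial_iY_{j,i}\le1+\eps$, and $\partial_iY_{j,i}\ge1-\eps$ in $U$. Mollify the maps $(Y_{j,1},Y_{j,2},Y_{j,3})$ at scale $\frac12$, and combine them by a partition of unity in $z$ subordinate to the intervals $(j-1,j+1)$.
\end{proof}

\begin{Lemma}\label{coercive}
Given $C_0$ and $\eps>0$, the following holds for all large $S_0$. Let $W>0$ be a function on $\{s>0\}$ such that $(1+s)W$ is integrable and $\sup_{2Q}W\le C_0\inf_{2Q}W$ for all boxes. Let $\omega\in C^1(P)$ be supported in $\{s\ge S_0\}$, with $0\le\omega\le W$ and $|D\omega|\le W/\sqrt s$. Then
\[
\int\omega\,d\cE\ge\frac16\int\omega\,d\cT-\eps\cR,\qquad\text{where }\ \cR=\int_{\{s>0\}}W\,(d\cT+s\,d\cD).
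\]
\end{Lemma}

\begin{proof}
Here $C$ may depend on $C_0$. Let $\eps_1$ be small. By Lemma \ref{limits} there is $\eta$ such that, if $p\in\cH$ and $\cT(B_{1/\eta}(p))<\eta$, then either $m=2$ on $B_1(p)$, or $|x_1|<\eps_1$ on the part of $M$ over $B_{\rho_1}(p)$. Take $L,Y,\cA$ from Lemma \ref{field} for $\eta$ and $\eps_1$.

Lemma \ref{holes} gives $\int_{\{s\ge S_0\}}W\,d|\cE|\le C\cR$. Apply the first variation formula to the horizontal field $\omega Y$, and subtract $2\int_P\dv(\omega Y)\,dp=0$. The terms containing $D\omega$, $\partial_zY$ or $\HH$ are bounded by $CLS_0^{-1/2}\cR$. For the last two kinds we use $|\langle\nu,\ee\rangle|=|\HH|$ and $|\HH||\nabla x_1|\le s^{-1/2}(|\nabla x_1|^2+s|\HH|^2)$. Writing $\nu_i$ for the $y_i$-component of $\nu$, we obtain
\[
\Bigl|\int\omega\sum b_i\,d\cE-\int\omega\sum b_i\nu_i^2\,d\mu\Bigr|\le C(\eps_1+LS_0^{-1/2})\cR .
\]
So, up to an error of this size, $\int\omega\,d\cE$ equals
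\[
\int\omega\Bigl(1-\frac13\sum b_i\Bigr)d\cE+\frac13\int\omega\sum b_i\nu_i^2\,d\mu .
\]
Since $m$ is even, \eqref{E} gives $\cE\ge\frac12\cT-2\cdot\mathbf 1_{\{m=0\}}dp$. We also have $\sum\nu_i^2=|\nabla x_1|^2-|\HH|^2$ and
\[
\tfrac12\bigl(1-\tfrac13\textstyle\sum b_i\bigr)+\tfrac13\min b_i\ge\tfrac16 .
\]
As $b_i=1$ on $\cA$, the expression above is at least
\[
\frac16\int\omega\,d\cT-S_0^{-1}\cR-2\int_{\{m=0\}\setminus\cA}\omega\,dp .
\]

It remains to bound the last integral. By Fubini's theorem, the points with $\cD(B_L(p))\ge1/L$ contribute at most $CL^5S_0^{-1}\cR$. At any other point $p\in\{m=0\}\setminus\cA$, the choice of $\eta$ gives $\cT=\cT_{\eps_1}$ on $B_{\rho_1}(p)$. Cover these points by unit balls with $1$-separated centres among them. By Lemma \ref{holes} and \eqref{thin2}, they contribute at most
\[
C\int_{\{s\ge S_0/2\}}W\,d\cT_{\eps_1}\le C\eps_1\cR .
\]
Choose first $\eps_1$ small and then $S_0$ large.
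\end{proof}

We can now show that tilt at one height forces tilt at all greater heights. Fix a smooth, positive, nonincreasing function $\gamma$ with $\gamma(t)=1$ for $t\le1$ and $\gamma(t)=t^{-10}$ for $t\ge2$. Put $\Lambda=480/k$.

\begin{Lemma}\label{persist}
Let $0<\delta\le1$, $y_0\in\R^3$ and $S\le S'\le Z$, with $S$ larger than a fixed constant. Set
\[
\phi=s^\delta\Bigl(\frac{s}{s+S}\Bigr)^{10}\Bigl(1+\frac{|y-y_0|^2}{\Lambda(s+S')}\Bigr)^{-10}\gamma(s/Z)
\]
for $s>0$, and $\phi=0$ elsewhere. Then, with $C$ independent of $\delta$,
\[
\int\Bigl(\delta+\frac S{s+S}\Bigr)\frac\phi s\,d\cT\le C\int_{\{s\ge Z/2\}}\frac\phi s\,d\cT+C_\delta\,S^{-10}(S')^{3/2}.
\]
\end{Lemma}

\begin{proof}
Put $\zeta=|y-y_0|^2/(\Lambda(s+S'))$. Then $\partial_z\phi=\omega-\omega_-$, where
\[
\omega=k\phi\Bigl(\frac\delta s+\frac{10S}{s(s+S)}+\frac{10\zeta}{(1+\zeta)(s+S')}\Bigr),\qquad0\le\omega_-\le C\,\mathbf 1_{\{s\ge Z\}}\frac\phi s .
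\]
At fixed $s$, the $y$-gradient of $\log\phi$ has squared length $400\zeta/(\Lambda(s+S')(1+\zeta)^2)$. Hence $|D\phi|^2/\phi\le\omega/6+C\phi/s^2$. So \eqref{energy} and Lemma \ref{holes} give
\[
\frac12\int\phi\,d\cD+\int\omega\,d\cE\le\int\Bigl(\frac\omega{12}+\frac{C\phi}{s^2}\Bigr)d\cT+C\int_{\{s\ge Z/2\}}\frac\phi s\,d\cT .
\]
Cut $\omega$ off between the heights $S_0$ and $2S_0$, and apply Lemma \ref{coercive} with $W=C\phi/s$. Its hypotheses hold with constants independent of all the parameters. Since $\omega\ge k\delta\phi/s$, we can choose $\eps$ and $S_0$, depending only on $\delta$, so that
\[
\eps W\le\omega/100,\qquad\eps sW\le\phi/2,\qquad C\phi/s^2\le\omega/100\ \text{ for }s\ge S_0 .
\]
The terms coming from $\{s\le2S_0\}$ are at most $C_\delta S^{-10}(S')^{3/2}$, by the area bound. The other errors are absorbed, because $\frac16-\frac1{12}-\frac1{50}>0$.
\end{proof}

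\begin{Lemma}\label{width}
We have $a\le\pi/2k$.
\end{Lemma}

\begin{proof}
Let $h=a^2-x_1^2$. We first show that, for $S$ large and fixed and $\rho\to\infty$,
\begin{equation}\label{upper}
\int_{\{|s-S|\le1,\ |y|\le\rho\}}h\,d\mu\le CS^{-9}\rho^3+o(\rho^3).
\end{equation}
Use Lemma \ref{persist} with $\delta=1$, $y_0=0$ and $S'=Z=\rho^2$. Write $\phi_1=\phi/s=f\Psi$, where $f=(s/(s+S))^{10}$. By \eqref{crude} and the decay of $\Psi$, the integral over $\{s\ge Z/2\}$ is $o(\rho^3)$. Thus \eqref{hid} gives
\[
\int h\Bigl(\partial_z\phi_1-4|D^2\phi_1|-\frac{|D\phi_1|^2}{\phi_1}\Bigr)d\mu\le2\int\phi_1\,d\cT\le CS^{-10}\rho^3+o(\rho^3).
\]
We have $|f''|+f'^2/f\le Cf'/s$ and $|\partial_z\Psi|+|D^2\Psi|+|D\Psi|^2/\Psi\le C\Psi/\rho^2$. So on $\{s>0\}$ the bracket is at least
\[
\Psi\Bigl(\frac k2f'-CS^{-10}\mathbf 1_{\{s\le C\}}-C\rho^{-2}\Bigr).
\]
By \eqref{moments}, $I_0(h,\tau)\to0$. Together with the area bound and the decay of $\Psi$, this gives $\int_{\{s>0\}}h\Psi\,d\mu=o(\rho^5)$. Since $f'\ge c/S$ for $|s-S|\le1$, we obtain \eqref{upper}.

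Suppose now that $a>\pi/2k$. Each $o\in A$ is within $d$ of a point $x_o\in M$, and $|x_1(x_o)|\le a-c_0$ by \eqref{deficit} and \eqref{fold}. Choose $a'<a$ larger than $\pi/2k$ and $a-c_0/2$, and put $k'=\pi/2a'<k$. On $M\cap\{|x_1|<a',\ s\le S\}$ the function
\[
g=k's+\log\cos(k'x_1)-\beta\sqrt{1+|x^A-o|^2}
\]
attains a maximum. Let $q=|\Pi Dg|$, so that $k'^2\le q^2\le k'^2+\beta^2$. At a critical point $Dg$ is normal to $M$, and therefore
\[
\frac{k'^2|\nabla x_1|^2}{\cos^2(k'x_1)}=\frac{k'^2(1+\tan^2(k'x_1))\,q^2}{q^2+k'^2\tan^2(k'x_1)}\le q^2 .
\]
For small $\beta>0$ this gives $\cL g\ge k'(k-k')-C\beta>0$ there. So the maximum lies on $\{s=S\}$. Its value is at least $g(x_o)\ge-C$, so it lies within $CS$ of $o$.

Varying $o$, we find at least $c(\rho/S)^3$ points of $M\cap\{s=S,\ |x_1|<a',\ |y|\le\rho-1\}$ at mutual distance at least $2$. By the lower density bound, the left side of \eqref{upper} is at least $cS^{-3}\rho^3$. This is a contradiction for large $S$.
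\end{proof}

The next lemma is where the divergence of $\int^\infty d\rho/\rho$ enters. Its barrier perturbs the level sets of $e^{ks}\cos(kx_1)$, a function also used in \cite{IMR,MSS}.

\begin{Lemma}\label{barrier}
There is $C_*$ with the following property. Let $\alpha>0$ and $\ell\ge4$ satisfy $\alpha\log(\ell/2)\ge C_*$. If $R$ is large enough, depending on $\alpha$ and $\ell$, then there is no $o\in A$ such that
\[
\cG(x)\ge\frac\alpha{|x-o|}\qquad\text{for all }x\in M\text{ with }R\le|x-o|\le2\ell R .
\]
\end{Lemma}

\begin{proof}
Suppose that there is such a point, and take it as the origin. By Lemma \ref{width} and \eqref{deficit}, $\cos(kx_1)\ge c_2\cG$ on $M$. By \eqref{fold}, $\cos(kx_1)\ge c_3e^{-ks}$. Put $\alpha'=c_2\alpha$ and $\beta=k^2\alpha'/100$.

Let $t=ky_3+\sigma z$. Then $(y_1,y_2,t,s)$ are orthonormal coordinates on $P$, and $y_3=kt-\sigma s$. Define
\[
\psi=1-\frac{R^2+y_1^2+y_2^2}{t^2},\qquad V=\frac{k\alpha'}{8y_3},\qquad\Gamma=e^{-ks}\Bigl(\frac{t+2s/k}{R}\Bigr)^{-\beta}\psi^4 .
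\]
We work on $M'=M\cap\{\psi>0,\ 0<t\le\ell R,\ s\le\sqrt R\}$. There, for large $R$, we have $R<t\le|x|\le2t$ and
\[
\frac{\alpha'}{16t}\le V\le\frac{\alpha'}{4t}\le\frac12\cos(kx_1).
\]
So the quotient $(\cos(kx_1)-V)/\Gamma$ attains a positive minimum $\kappa$ on $M'$. Testing it at a point of $M$ within $d$ of $(y_1,y_2,t,s)=(0,0,2R,0)$ gives $\kappa\le4e^{kd}2^\beta$. On $\{t=\ell R\}$ the quotient is at least $c_3\ell^\beta/3$, which is larger if $C_*$ is large. On $\{s=\sqrt R\}$ it tends to infinity with $R$. So the minimum is interior.

Put $q=V+\kappa\Gamma$. At the minimum point $\cos(kx_1)=q$, and
\begin{equation}\label{touch}
0\le\cL(\cos(kx_1)-q)=(D^2q-k^2q\,\mathrm{Id})(\Pi\nu,\Pi\nu)-(\Delta_P+\partial_z)q .
\end{equation}
There we also have $V\le\kappa\Gamma\le1$. Hence $1/\psi=O(R^{1/4})$ as $R\to\infty$ with $\alpha,\ell$ fixed. Since $\partial_s\psi=0$ and $\partial_z\psi\ge0$, the function $\xi=\log\Gamma$ satisfies
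\[
|D^2\xi|=o(1/R),\quad|D\xi|^2=k^2+\frac{4\beta}t+o(1/R),\quad\partial_z\xi\ge-k^2-\frac{3\beta}t-o(1/R).
\]
Thus $(\Delta_P+\partial_z)\Gamma>0$. As $V$ is convex and independent of $z$, we get $(\Delta_P+\partial_z)q>0$. Moreover, the eigenvalues of $D^2q$ are at most
\[
k^2\kappa\Gamma+4\beta/t+o(1/R)\le k^2\kappa\Gamma+k^2V=k^2q .
\]
This contradicts \eqref{touch}.
\end{proof}

\begin{Lemma}\label{small}
As $S\to\infty$, we have $\cT(2Q)=o(S)$ and $\cD(2Q)=o(1)$, uniformly over boxes at height $S$.
\end{Lemma}

\begin{proof}
Let $E_*=\limsup_{s(p)\to\infty}\cT(Q(p))/s(p)$. Given $p$, write $S=s(p)$, $R=\sqrt S$ and $o=p-(S/k)\ee\in A$. By \eqref{kernel}, $\cG(x)\ge cS^{-3/2}\cT(Q(p))$ for $|x-o|\le8R$. So Lemma \ref{barrier} with $\ell=4$ shows that $E_*<\infty$.

Suppose that $E_*>0$. Given $\ell\ge4$, choose $\delta$ with $(4\ell^2)^\delta\le2$. Then choose $p$ with $S$ very large and $\cT(Q(p))\ge E_*S/2$. Apply Lemma \ref{persist} with $y_0=y(p)$, $S'=S$ and any $Z\in[S,4\ell^2S]$. Its left side is at least $cE_*S^\delta$, and its last term is negligible. As $Z^\delta\le2S^\delta$, we obtain
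\[
cE_*\le\int_{\{s\ge Z/2\}}\Bigl(\frac Zs\Bigr)^9\Bigl(1+\frac{|y-y_0|^2}s\Bigr)^{-10}\frac{d\cT}s .
\]
Every box at height $S''\ge S/4$ has $\cT$-measure at most $2E_*S''$, so the tails of this integral are uniformly small. Hence there are $K'$ and $c$, \emph{independent of $\ell$}, such that
\[
\cT\bigl(\{Z/2\le s\le K'Z,\ |y-y_0|\le K'\sqrt Z\}\bigr)\ge cE_*Z .
\]
For $R\le|x-o|\le2\ell R$, take $Z=|x-o|^2$. Then \eqref{kernel} gives $\cG(x)\ge cE_*/|x-o|$, still with $c$ independent of $\ell$. For large $\ell$ this contradicts Lemma \ref{barrier}. So $E_*=0$.

Each $2Q$ is covered by boundedly many sets $\frac12Q'$ at comparable heights, which gives the bound on $\cT$. The bound on $\cD$ follows from Lemma \ref{holes} and \eqref{energy}, with $\phi$ the square of a cutoff for $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (c)]
Suppose that $M\cap\{x_1=0\}$ contains points $p$ with $S=s(p)$ arbitrarily large. Let $Q=Q(p)$, and let $\Sigma$ be the component of $M\cap\{|x_1|<b_0/2\}$ through $p$.

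We claim that $\Pi\Sigma\not\subset\frac12Q$. Otherwise $\overline\Sigma$ is compact. Let $p^*$ be a highest point of $\Sigma\cap\{x_1=0\}$, and put $z^*=z(p^*)$. Since $\cL e^{-z}\le0$, the maximum principle gives
\[
|x_1|\ge\tfrac12b_0(1-e^{z^*-z})\quad\text{on }\Sigma\cap\{z>z^*\}.
\]
Take $g\ge0$ supported in $(-b_0/4,b_0/4)$ with $g(0)=1$, and form $F_g$ by integrating over $\Sigma$ only. The estimate \eqref{transport} still holds. But $F_g(p^*)\ge c$ and $F_g(p^*+2\ee)=0$, so $\cD(2Q)\ge c$. This contradicts Lemma \ref{small} and proves the claim.

So $\Pi\Sigma$ contains a path from $p$ to $\partial(\frac12Q)$. Now let $F=F_g$, where $0\le g\le1$ is supported in $(-b_0,b_0)$ and equals $1$ on $[-\frac34b_0,\frac34b_0]$. By the lower density bound, $F\ge c$ within distance $\frac14$ of the path. By \eqref{thin1} and Lemma \ref{small}, the mean of $F$ on $Q$ tends to $0$.

Put $R=\sqrt S$ and divide the coordinate $z$ by $R$. Then $Q$ becomes a box $\widehat Q$ with all sides comparable to $R$, and \eqref{transport} gives
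\begin{equation}\label{last}
\int_{\widehat Q}|DF|^2\le C\bigl(R^{-1}\cT(2Q)+R\,\cD(2Q)\bigr)=o(R).
\end{equation}
In particular, the mean of $F$ on each three-dimensional coordinate slice of $\widehat Q$ tends uniformly to $0$. The path crosses a family of parallel slices of total width at least $cR$. Each of these slices contains a two-dimensional disc of radius $\frac14$ on which $F\ge c$. Apply the trace inequality on a unit ball around that disc, and then the scale-invariant inequality $\|F-\overline F\|_{L^6}\le C\|DF\|_{L^2}$ on the slice. It follows that $\int|DF|^2\ge c$ on each of these slices. This contradicts \eqref{last}.

Hence $x_1\ne0$ on $M\cap\{s>S_0\}$ for some $S_0$. By \eqref{moments}, $s$ is unbounded on both $M\cap\{x_1>0\}$ and $M\cap\{x_1<0\}$. Proposition \ref{wings} completes the proof.
\end{proof}

\subsection{The case $n\ge5$}
We now prove Theorem \ref{example}. It suffices to treat $n=5$ and take products with $\R^{n-5}$. The example describes a grim reaper front which sweeps across the neck of a catenoid. A related eternal flow, in which the front moves radially out of the neck, was constructed by Mramor and Payne \cite{MP}.

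Use coordinates $(x_1,y,z)\in\R\times\R^4\times\R$. Put $P=\{x_1=0\}$, $\rho=|y|$, $k=\cos\theta$, $\sigma=\sin\theta$ and $s=kz+\sigma y_4$. We construct a translator with velocity $\ee/k$; dilating it by $1/k$ gives velocity $\ee$.

The catenoid $\mathcal C\subset\R\times\R^4$ of neck radius $r$ is $|x_1|=\int_r^\rho((t/r)^6-1)^{-1/2}dt$. Choose $r$ so that it is asymptotic to $x_1=\pm\pi/2$. Since $\cos t\ge1-2t/\pi$ on $[0,\pi/2]$,
\[
\frac\pi2=\frac r3\int_0^{\pi/2}(\cos t)^{-1/3}dt\le\frac{\pi r}4 ,
\]
so $r\ge2$. On $\mathcal C$ we have $|\nabla\rho|^2=1-(r/\rho)^6$, $\Delta\rho=3/\rho$ and $|\mathrm{II}|^2=12r^6/\rho^8$. Hence
\begin{equation}\label{jacobi}
(\Delta_{\mathcal C}+|\mathrm{II}|^2)\rho^{-3}=3\rho^{-5}\le\tfrac34\rho^{-3}.
\end{equation}
Write $\mathcal C=\{\cos x_1=V(y)\}$. The function $V$ is smooth on $\{\rho\ge r\}$ and satisfies $|D^jV|\le C_j\rho^{-2-j}$. The quantity $J_0=1-V^2+|DV|^2$ is bounded below by a positive constant. Our graph will be defined over
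\[
\Omega=\{(x_1,y):\ |x_1|<\pi/2,\ \rho>r,\ \cos x_1>V\},\qquad\partial\Omega=\mathcal C .
\]

For a function $q(y,z)$, at points where $0<q\le1$ and $J=1-q^2+|Dq|^2>0$, put
\[
\cN[q]=\Delta_Pq+k^{-1}\partial_zq+(q\,\mathrm{Id}-D^2q)(\mathbf n,\mathbf n),\qquad\mathbf n=Dq/\sqrt J .
\]
On the hypersurface $\{\cos x_1=q\}$, with $\nu$ pointing into $\{\cos x_1>q\}$, a direct computation gives $\cN[q]=\sqrt J\,\langle\HH-\ee/k,\nu\rangle$. Thus $\cN[V]=0$. If $\partial_zq<0$ and $\cN[q]<0$, the hypersurface is the graph of a strict supersolution of the translator equation
\begin{equation}\label{graph}
\Delta U-\frac{D^2U(DU,DU)}{1+|DU|^2}=\frac1k .
\end{equation}

\begin{Lemma}\label{super}
For small $k$ there is a function $\Gamma_*$ on $\{\rho\ge r\}$, strictly decreasing in $z$, with $ce^{-s}\le\Gamma_*\le Ce^{-s}$, such that $\{\cos x_1=V+\Gamma_*\}$ is the graph of a supersolution $\overline U$ of \eqref{graph} on $\Omega$. More precisely, $\overline U$ is the minimum of two smooth functions, each of which is a strict supersolution wherever it equals $\overline U$.
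\end{Lemma}

\begin{proof}
Put $\tau=-kz$ and define
\begin{gather*}
G(t)=\frac{C_1}K\arctan\frac tK,\qquad\Theta(\tau)=G(\tau)+C_2\log(1+e^{\tau-\tau_0}),\\
\Gamma_0=e^{-s+G(y_4)+G(\tau)},\qquad\Gamma_1=e^{-s+G(y_4)+\Theta(\tau)},\qquad\Gamma_2=Be^{\tau+\Theta(\tau)}\rho^{-3}\sqrt{J_0}.
\end{gather*}
Here $C_1$ and $C_2$ are absolute constants fixed below. We then take $k$ small and $K$ large, next $B$ large, and finally $\tau_0$ very negative. Note that $G'(t)=C_1/(K^2+t^2)$, $|G''|\le G'/K$, $|G|\le1$ and $|\Theta''|\le\Theta'\le C_2+1$. Once $k(C_2+2)\le1$ and $K$ is large, we have $|D\Gamma_i|+|D^2\Gamma_i|\le C\Gamma_i$ with $C$ absolute. In Steps 1--3, $C$ always denotes an absolute constant, and $\cN[q]$ is evaluated only where $q\le1$.

\emph{Step 1: perturbing the catenoid.} To first order, $\{\cos x_1=V+\Gamma_2\}$ is the normal graph of $\Gamma_2/\sqrt{J_0}$ over $\mathcal C\times\R$. The linearization of $\langle\HH-\ee/k,\nu\rangle$ there is $\Delta_{\mathcal C}+|\mathrm{II}|^2+\partial_z^2+k^{-1}\partial_z$. We take $\tau_0$ so that $Be^{\tau+\Theta}$ is below a small absolute constant for $\tau\le\tau_0$. For such $\tau$, \eqref{jacobi} gives
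\begin{equation}\label{neck}
\cN[V+\Gamma_2]\le\Gamma_2\Bigl(\frac34-1-\Theta'+k^2\bigl((1+\Theta')^2+\Theta''\bigr)+C\Gamma_2\Bigr)\le-\frac{\Gamma_2}8 .
\end{equation}

Let $q_0=V$, or let $q_0=V+\Gamma_2$ with $\tau\le\tau_0$. In both cases $\cN[q_0]\le0$, $|q_0|+|D^2q_0|\le C\rho^{-2}$ and $|Dq_0|\le C\rho^{-3}$, and the associated $J$ is bounded below. Let $\Gamma$ be a sum of some of the $\Gamma_i$. The vectors $\mathbf n$ of $q_0$ and of $q_0+\Gamma$ have length at most $1$ and differ by at most $C\Gamma$. Hence, with $\mathbf n$ belonging to $q_0+\Gamma$,
\begin{equation}\label{expand}
\cN[q_0+\Gamma]\le\cN[q_0]+\Delta_P\Gamma+k^{-1}\partial_z\Gamma+(\Gamma\,\mathrm{Id}-D^2\Gamma)(\mathbf n,\mathbf n)+C\rho^{-2}\Gamma .
\end{equation}

\emph{Step 2: the region $\rho\ge K$.} Let $\Gamma=\Gamma_1=e^\xi$, $q_0=V+\Gamma_2$ and $\tau\le\tau_0$. Put $g_1=G'(y_4)$ and $g_2=\Theta'(\tau)\ge G'(\tau)$. Then
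\[
|D\xi|^2=1-2\sigma g_1+g_1^2+k^2(2g_2+g_2^2),\qquad k^{-1}\partial_z\xi=-1-g_2,\qquad|D^2\xi|\le\frac{g_1}K+k^2g_2 .
\]
In particular $|D\xi|$ and $J$ are close to $1$, and $|\mathbf n|$ is close to $\Gamma$. The component of $\mathbf n$ perpendicular to $D\xi$ comes from $Dq_0$, so it is $O(\rho^{-3})$. Thus \eqref{expand} yields
\[
\frac{\cN[q_0+\Gamma]}{\Gamma}\le-2(1-|\mathbf n|^2)g_1-g_2+\frac{g_1+g_2}{10}+\frac{C_3}{\rho^2},
\]
with $C_3$ absolute and independent of $C_1,C_2$. If $\Gamma\le\frac12$, then $|\mathbf n|^2\le\frac12$. If $\frac12\le\Gamma\le1$, then $|\tau-\sigma y_4|\le C_2+3$, so $g_2\ge g_1/2$ for large $K$. In both cases the right side is at most $-g_1/3+C_3\rho^{-2}$. Since $g_1\ge C_1/(2\rho^2)$, it is negative for $C_1=7C_3$.

The same computation with $\Theta=G$ and $q_0=V$ shows that $\cN[V+\Gamma_0]<0$ for $\rho\ge K$ and all $\tau$.

\emph{Step 3: the remaining regions.} For $\rho\le K$ and $\tau\le\tau_0$, \eqref{neck} and \eqref{expand} give
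\[
\cN[V+\Gamma_1+\Gamma_2]\le-\Gamma_2/8+C\Gamma_1 .
\]
This is negative for large $B$, because $\Gamma_1/\Gamma_2\le CK^3e^K/B$. For $\tau\ge\tau_0$ we have $\Theta'\ge C_2/2$. Then \eqref{expand} with $q_0=V$ gives
\[
\cN[V+\Gamma_1+\Gamma_2]\le(C-C_2/2)(\Gamma_1+\Gamma_2),
\]
and we fix $C_2>2C$. So $\cN[V+\Gamma_1+\Gamma_2]<0$ in all cases.

\emph{Step 4: taking the minimum.} Let $\Gamma_3$ be $\Gamma_0$ with $\tau$ replaced by $\tau+\tau_1$. This is a vertical translate, so $\cN[V+\Gamma_3]<0$ for $\rho\ge K$. If $\tau_1$ is large, then $\rho\le K$ and $\Gamma_3\le1$ imply $\tau\le\tau_0$ and $\Gamma_1+\Gamma_2<\Gamma_3$. Both $\Gamma_1+\Gamma_2$ and $\Gamma_3$ have negative $z$-derivative and decrease from $\infty$ to $0$, so each defines a smooth graph over $\Omega$. Hence $\Gamma_*=\min(\Gamma_1+\Gamma_2,\Gamma_3)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
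The grim reaper cylinder $\{\cos x_1=ce^{-s}\}$ is the graph of a solution $\underline U$ of \eqref{graph} on $\{|x_1|<\pi/2\}$, and $\underline U\le\overline U$ on $\Omega$. Equation \eqref{graph} has interior gradient estimates, and its Dirichlet problem on small balls is solvable for continuous data (see \cite{GJJ,GT,HIMW}). So Perron's method applies. The supremum $U$ of the continuous subsolutions below $\overline U$ is a smooth solution on $\Omega$, with $\underline U\le U\le\overline U$.

We check that $U\to+\infty$ at every $p\in\partial\Omega$, using the classical boundary barrier \cite[Chapter 14]{GT}. Let $\mathsf d=\dist(\cdot,\partial\Omega)$. Since $\mathcal C$ is minimal, $\Delta\mathsf d\le0$ in $\Omega$ near $p$. Given $h>0$, choose a small ball $B$ around $p$ with $\overline U\ge h$ on $B\cap\Omega$. Put
\[
w=h-C'|x-p|^2-\psi(\mathsf d),\qquad\psi(t)=\beta^{-1}\log(1+\kappa t),
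\]
where $C'$ is so large that $w<\underline U$ on $\Omega\cap\partial B$. We have $\psi''=-\beta\psi'^2$ and $D^2\mathsf d\,(D\mathsf d,\cdot)=0$. So wherever $\psi'$ is large enough, the left side of \eqref{graph} for $w$ is at least $\beta/2-C''$, with $C''$ independent of $\beta$ and $\kappa$. Fix $\beta>2(C''+1/k)$, then $d_0$ small, then $\kappa$ large. Now $w$ is a subsolution on $B\cap\Omega\cap\{\mathsf d<d_0\}$, and $w<\underline U$ where $\mathsf d=d_0$. Hence $\max(w,\underline U)$, extended by $\underline U$, is a competitor. This gives $\liminf_pU\ge h$.

So the graph $M$ of $U$ is connected, complete and properly embedded, and it is the whole boundary of its epigraph $\mathcal O$. On $M$ we have
\[
ce^{-s}\le\cos x_1\le V+Ce^{-s}.
\]
Thus $M$ lies within bounded distance of $\cH=P\cap\{s\ge0\}$. If $\rho$ and $s$ are large at $p\in P$, then $p\in\mathcal O$ and $p\pm\frac\pi2\ee_1\notin\mathcal O$. So $M$ has points over $p$ on both sides of $P$, and all points of $M$ over $p$ have $|x_1|$ close to $\pi/2$. This proves (i).

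Extend the upward normal $\nu$ to $\Omega\times\R$ independently of $z$. Then $\dv(e^{z/k}\nu)=0$. For any rectangular box $\mathcal K$, the divergence theorem on $\mathcal O\cap\mathcal K$ gives
\[
\int_{M\cap\mathcal K}e^{z/k}\le\int_{\mathcal O\cap\partial\mathcal K}e^{z/k}.
\]
In particular, the area of $M$ over a unit cube $Q\subset P$ is uniformly bounded. Now take $\mathcal K=(\frac\pi2-\eps,\frac\pi2)\times Q$ and its mirror image. Their outer faces miss $\mathcal O$, and their lateral faces have area $O(\eps)$. When $\rho$ and $s$ are large on $Q$, these two boxes contain all of $M$ over $Q$, and the part in each projects onto $Q$. It follows that the area of $M$ over $Q$ tends to $2$ as $\min(\rho,s)\to\infty$. This proves (ii) with $\cH_1=\cH_2=\cH$.

Finally, the vertical projection $\Omega$ of $M$ is not a slab. So $M$ is not a grim reaper cylinder.
\end{proof}

\end{document}
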